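\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\Q{{\mathcal Q}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sm{\setminus}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Statistical stability without inducing]{Statistical stability of
equilibrium states for interval maps without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Freitas and Todd states that, in families of multimodal
maps with uniform growth of the derivative along the critical orbits,
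the equilibrium states of $-t\log|Df|$ depend continuously on the map
for $t$ near $1$. We give a short proof of this theorem, and of the
$L^1$ continuity of the invariant densities, without inducing schemes,
tail estimates or Gibbs measures. For $t\ge1$ we require the critical
points to be uniformly non-flat. This is implicit in the original
proof and automatic for quadratic critical points, and we show that
the statement is false without it.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a chaotic system is whether its long-term
averages survive a small change of the dynamics. Following Alves and
Viana \cite{AV}, one speaks of \emph{statistical stability} when the
invariant measure describing these averages moves continuously with
the map. This paper concerns the statistical stability of equilibrium
states of a multimodal map $f$ of $I=[0,1]$.

For an $f$-invariant probability measure $\mu$, write $h_\mu$ for its
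entropy and $\lambda(\mu):=\int\log|Df|\,d\mu$ for its Lyapunov
exponent. The \emph{pressure} of the potential
$\phi_{f,t}:=-t\log|Df|$ is
\[
P(\phi_{f,t}):=\sup_\mu\,\{h_\mu-t\lambda(\mu)\},
\]
and a measure attaining the supremum is an \emph{equilibrium state}.
By ergodic decomposition, restricting to ergodic measures affects
neither the pressure nor the uniqueness of equilibrium states. For
$t=1$ the equilibrium state of interest is the absolutely continuous
invariant probability measure, or \emph{acip}.

For $t>0$ the potential is unbounded above, so it is not clear that a
limit of equilibrium states is an equilibrium state. Freitas and Todd
\cite{FT} deal with this by inducing. They prove convergence of
Hofbauer towers and of inducing schemes, follow the constants through
the tail estimates of \cite{BLS,BT}, prove convergence of the induced
Gibbs measures, and project back to the interval. Dobbs and Todd
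\cite{DT} later treated much more general families, again through
Hofbauer towers and induced maps. They show that free energy does not
drop in the limit if one discards the stretches of orbit which follow
close returns to the critical set. For acips this shows only that some
component of the limit measure is an acip.

Here the discarding is done directly on the orbits of $f$, and the
acips are handled by an elementary bound on the transfer operator.
All our distortion estimates come from the concavity of
$|Dg|^{-1/2}$ for inverse branches $g$.

\subsection{Statement of results}

We use the setting of \cite{FT}. Let $\HH_{r,\ell}$ be the set of
$C^2$ maps $f:I\to I$ with the following properties.
\begin{itemize}
\item The critical set $\crit=\crit(f)$ consists of $r$ interior
turning points. Each is non-flat of order $\ell_c\le\ell$: near $c$ we
have $f(x)=f(c)\pm|g_c(x-c)|^{\ell_c}$ for a diffeomorphism $g_c$
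fixing $0$.
\item The Schwarzian derivative is negative, in the sense that
$|Df|^{-1/2}$ is convex on each component of $I\sm\crit$.
\item The sets $f^k(\crit)$, $k\ge0$, are pairwise disjoint.
\item The map is non-renormalisable with a single transitive
component. Thus an interval $\Omega=f(\Omega)$ carries all invariant
measures and $f|_\Omega$ is topologically mixing.
\end{itemize}
Since $f$ is piecewise monotone, mixing implies that $f|_\Omega$ is
\emph{exact}: each subinterval of $\Omega$ has an iterate equal to
$\Omega$, see \cite{Ru}.

Throughout, $\F$ is one of two families. The family
$\F_e(r,\ell,C,\alpha)$, where $C,\alpha>0$, consists of the
$f\in\HH_{r,\ell}$ with
\begin{equation}\label{eq:CE}
|Df^k(f(c))|\ge Ce^{\alpha k}\qquad(c\in\crit,\ k\ge1).
\end{equation}
The family $\F_p(r,\ell,C,\beta)$, where $\beta>2\ell$, consists of
those with
\begin{equation}\label{eq:poly}
|Df^k(f(c))|\ge Ck^\beta\qquad(c\in\crit,\ k\ge1).
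\end{equation}

We use the following known facts about a single map $f\in\F$. None of
them involves an estimate that is uniform in $f$.
\begin{itemize}
\item[(E1)] Every invariant probability measure has
$\lambda(\mu)\ge0$, see \cite{Pr} and \cite[Appendix~A]{RL}. Hence
$h_\mu\le\lambda(\mu)$ by Ruelle's inequality. Also
$h_\mu\le\log(r+1)$.
\item[(E2)] There is a unique acip $\mu_{f,1}$, and its entropy and
Lyapunov exponent are equal and positive \cite{Le,BRSS,BT}.
\item[(E3)] For $t\ne1$ close to $1$, with $t<1$ in case
\eqref{eq:poly}, the potential $\phi_{f,t}$ has a unique equilibrium
state \cite[Theorems 1 and 2]{BT}. It has positive entropy, being the
projection of a Gibbs measure on a full shift.
\end{itemize}
For $t\neq1$ we say that $\mu_{f,t}$ \emph{is defined} if $\phi_{f,t}$
has a unique equilibrium state $\mu_{f,t}$ and this measure has
positive entropy. Set
\[
T_\F:=\begin{cases}
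\{t>0:(t-1)\log(r+1)<t\alpha/\ell\}&\text{in case \eqref{eq:CE},}\\
(0,1]&\text{in case \eqref{eq:poly}.}
\end{cases}
\]
The results of \cite{FT} are stated on an interval $U_\F$, of
unspecified size, on which the measures $\mu_{f,t}$ are defined. It is
a neighbourhood of $1$ in case \eqref{eq:CE} and a left neighbourhood
of $1$ in case \eqref{eq:poly}. So one may take $U_\F\subset T_\F$.

Write $d(x):=\dist(x,\crit)$. We call a sequence $(f_n)_{n\ge0}$ in
$\F$ \emph{uniformly non-flat} if there is $A\ge1$ such that every
$f=f_n$ satisfies
\begin{equation}\label{eq:N}
|Df(y)|\le A\max\Big\{1,\frac{|y-x|}{d(x)}\Big\}^{\ell-1}|Df(x)|
\qquad(x\in I\sm\crit,\ y\in I).
\end{equation}
This holds whenever $|Df_n(x)|$ is comparable to $|x-c|^{\ell_c-1}$
near each critical point, with constants and neighbourhoods of a size
independent of $n$. In particular it holds for a constant sequence.
It also holds whenever $f_n\to f_0$ in $C^2$ and the critical points
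of $f_0$ are quadratic.

\begin{maintheorem}\label{thm:main}
Let $f_n\to f_0$ in the $C^2$ topology within $\F$, and let
$t\in T_\F$ be such that $\mu_{f_n,t}$ is defined for all $n\ge0$. If
$t\ge1$, suppose that the sequence is uniformly non-flat. Then
$\mu_{f_n,t}\to\mu_{f_0,t}$ in the weak$^*$ topology.
\end{maintheorem}

For acips we obtain strong statistical stability.

\begin{maintheorem}\label{thm:strong}
Let $f_n\to f_0$ in the $C^2$ topology be a uniformly non-flat
sequence in $\F$. Then the density of $\mu_{f_n,1}$ converges in $L^1$
to that of $\mu_{f_0,1}$.
\end{maintheorem}

The continuity of the pressure comes out of the same proof.

\begin{proposition}\label{prop:pressure}
Under the hypotheses of Theorem~\ref{thm:main},
$P(\phi_{f_n,t})\to P(\phi_{f_0,t})$.
\end{proposition}

These are Theorems 1 and 2 and Proposition 1.1 of \cite{FT}, with one
difference: uniform non-flatness is not listed among the hypotheses
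there. It is used implicitly in \cite[Lemma 4.1]{FT}, where the
constants of a binding argument are taken to be uniform, and later
work such as \cite{AGL} assumes a condition of this kind explicitly.
Without it the statements are false, both at $t=1$ and for $t>1$.

\begin{proposition}\label{prop:example}
Some family $\F_e(1,4,C,\alpha)$ contains a $C^2$ convergent sequence
$f_n\to f_0$ whose acips do not converge weak$^*$ to $\mu_{f_0,1}$.
Moreover, for $t>1$ close to $1$, no sequence of equilibrium states of
$\phi_{f_n,t}$ converges to $\mu_{f_0,t}$.
\end{proposition}

\subsection{Structure of the paper}

Section~\ref{sec:cyl} compares the derivative along an orbit with the
derivative along the critical orbit that it shadows. Summing this
comparison over preimages proves Theorem~\ref{thm:strong}, in
Section~\ref{sec:density}. Iterating it along one orbit controls the
bound periods defined in Section~\ref{sec:bound}.
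Section~\ref{sec:entropy} contains an entropy inequality and the lower
semicontinuity of the pressure, and Section~\ref{sec:cont} completes
the proof of Theorem~\ref{thm:main}. The example is in
Section~\ref{sec:example} and is not needed for the theorems.

Several ideas are borrowed. The plan of Section~\ref{sec:cont} is the
principle of Dobbs and Todd \cite{DT}. Our blocks are relatives of the
bound periods of \cite{BC} and of the neutral blocks of Buzzi,
Crovisier and Sarig \cite{BCS}, whose method was adapted to interval
maps in \cite{Li,DL}. The intervals in Section~\ref{sec:entropy} come
from Hofbauer's construction \cite{Ho}, and the use of horseshoes
follows Katok \cite{Ka}. Convexity arguments for the transfer operator
go back to Misiurewicz \cite{Mi}. Estimates obtained by pulling back
to a critical point under a summability condition are due to Nowicki
and van Strien \cite{NS}; see also \cite{No,BS,GS}. The simplification
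offered here lies in Lemmas~\ref{lem:step} and~\ref{lem:entropy},
whose constants are explicit and hence uniform in the map.

From now on we fix $f_n\to f_0$ in $\F$, and $f$ stands for any one of
these maps. Constants $K,K'$ do not depend on $n$. We put
$L:=\sup_n\|Df_n\|_\infty$. For $k\ge0$ let $\Gamma_k$ be
$\min\{C,1\}e^{\alpha k}$ or $\min\{C,1\}\max\{k,1\}^\beta$, according
to the family. This sequence is non-decreasing, and
\[
|Df^k(f(c))|\ge\Gamma_k,\qquad\sum_k\Gamma_k^{-1/\ell}<\infty.
\]
Turning points persist under perturbation and each map has $r$
critical points, so the critical points of $f_n$ converge bijectively
to those of $f_0$.

\section{Derivative estimates on cylinders}\label{sec:cyl}

We first note that
\begin{equation}\label{eq:boundary}
\partial\Omega\subset f(\crit)\cup f^2(\crit).
\end{equation}
Indeed, by exactness each endpoint of $\Omega$ is reached by an orbit
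starting in the interior. The last interior point on the way is
critical, and the remaining points lie in the two-point set
$\partial\Omega$.

Let $\Q_m=\Q_m(f)$ be the partition of $I$ into \emph{$m$-cylinders},
the maximal closed intervals on which $f^m$ is monotone. Let $X$ be
the set of points of $\Omega$ whose orbit does not meet the orbit of
any critical point. Its complement in $\Omega$ is countable. For
$x\in X$ write $x_m:=f^m(x)$, let $Z_m(x)$ be the intersection of
$\Omega$ with the $m$-cylinder containing $x$, and put
\[
R_m(x):=\dist\big(x_m,\partial f^m(Z_m(x))\big),\qquad
s_m(x):=\min\{R_m(x),d(x_m)\}.
\]
We omit $x$ from the notation when it is clear.

Negative Schwarzian derivative is preserved by composition, and it
means that $|Dg|^{-1/2}$ is concave for every inverse branch $g$ of an
iterate of $f$, see \cite[Chapter IV]{MS}. This gives the following
form of the Koebe principle.

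\begin{lemma}\label{lem:koebe}
Let $x\in X$ and $z\in Z_m(x)$, with $|f^m(z)-x_m|\le R_m$. Then
\begin{equation}\label{eq:K1}
|Df^{m-j}(f^j(z))|\le4|Df^{m-j}(x_j)|\qquad(0\le j\le m).
\end{equation}
Moreover,
\begin{align}
R_m&\le4|Df^{m-j}(x_j)|\,s_j\qquad(0\le j<m),\label{eq:K2}\\
R_m&\le2|Df^m(x)|\,|Z_m(x)|.\label{eq:K3}
\end{align}
\end{lemma}

\begin{proof}
Let $g$ be the inverse of $f^{m-j}:f^j(Z_m)\to f^m(Z_m)$ and
$u:=|Dg|^{-1/2}$. If $|y-x_m|\le R_m$, concavity gives
$u(y)\le u(y)+u(2x_m-y)\le2u(x_m)$. This is \eqref{eq:K1}. It follows
that $f^j(Z_m)$ contains the ball of radius $R_m/(4|Df^{m-j}(x_j)|)$
about $x_j$. For $j=0$ this gives \eqref{eq:K3}. For $j<m$ the
interval $f^j(Z_m)$ lies in $f^j(Z_j)$ and has no critical point in
its interior, which gives \eqref{eq:K2}.
\end{proof}

Let $z$ be the endpoint of $Z_m(x)$ with $|f^m(z)-x_m|=R_m$, the left
one in case of a tie. If $f^{m-k}(z)=c\in\crit$ for some
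$1\le k\le m$, we say that $(x,m)$ has \emph{type $(c,k)$}. In this
case $R_m=|x_m-f^k(c)|$, and $f^k$ is monotone between $c$ and
$x_{m-k}$. Otherwise $z\in\partial\Omega$, and we say that $(x,m)$ has
\emph{boundary type}. This includes the case $m=0$.

In the rest of this section we assume \eqref{eq:N}. Define
\[
w_m(x):=\frac1{|Df^m(x)|}
\left(\frac{s_m(x)^{\ell-1}}{|Df(x_m)|}\right)^{1/\ell},
\qquad\gamma_k:=4\left(\frac A{\Gamma_k}\right)^{1/\ell}.
\]
The second factor in $w_m$ allows for critical points of different
orders.

\begin{lemma}\label{lem:step}
Let $x\in X$ and $m\ge0$.
\begin{itemize}
\item[(a)] We have $w_m\le A^{1/\ell}|Df^m(x)|^{-1}$.
\item[(b)] If $(x,m)$ has boundary type, then
$|Df^m(x)|^{-1}\le4L/\Gamma_m$.
\item[(c)] If $(x,m)$ has type $(c,k)$, then
\[
\frac{R_m^{1-1/\ell}}{|Df^m(x)|}\le4\Gamma_{k-1}^{-1/\ell}\,w_{m-k}
\qquad\text{and}\qquad w_m\le\gamma_k\,w_{m-k}.
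\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $f(\Omega)=\Omega$, some $y$ has $|Df(y)|\ge1$. So \eqref{eq:N}
implies
\begin{equation}\label{eq:lower}
|Df|\ge d^{\ell-1}/A\quad\text{on }I,
\end{equation}
and (a) follows. By \eqref{eq:boundary}, every $z\in\partial\Omega$
has $|Df^m(z)|\ge\Gamma_m/L$, so (b) follows from \eqref{eq:K1}.

For (c), put $j:=m-k$ and $D:=|Df^{k-1}(f(c))|\ge\Gamma_{k-1}$.
Lemma~\ref{lem:koebe} gives $s_j\ge R_m/(4|Df^k(x_j)|)$ and
$|Df^{k-1}(x_{j+1})|\ge D/4$. By the chain rule,
\begin{equation}\label{eq:step}
w_j^\ell=\frac{s_j^{\ell-1}}{|Df^j(x)|^\ell|Df(x_j)|}
\ge\frac{R_m^{\ell-1}|Df^{k-1}(x_{j+1})|}{4^{\ell-1}|Df^m(x)|^\ell}
\ge\frac{R_m^{\ell-1}D}{4^\ell|Df^m(x)|^\ell}.
\end{equation}
This gives the first inequality. Next apply \eqref{eq:N} to the points
$x_m$ and $f^k(c)$. Since $\max\{1,R_m/d(x_m)\}=R_m/s_m$, we get
\[
\Gamma_k\le D\,|Df(f^k(c))|\le AD\,(R_m/s_m)^{\ell-1}|Df(x_m)|.
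\]
So the last term of \eqref{eq:step} is at least
$\Gamma_kw_m^\ell/(4^\ell A)$, which is the second inequality.
\end{proof}

The factor $\gamma_k$ is small only for large $k$. We can force $k$ to
be large by considering only times at which the orbit is near $\crit$.

\begin{lemma}\label{lem:near}
For every $k_0\ge1$ there are $\eps,\delta_0\in(0,1)$ such that the
following holds for all large $n$. If $(x,m)$ has type $(c,k)$ and
$R_m<\delta_0$, then $d(x_{m-k})<\eps$. If in addition $d(x_m)<\eps$,
then $k>k_0$.
\end{lemma}

\begin{proof}
No critical orbit of $f_0$ returns to $\crit(f_0)$. So there is
$\eps>0$ such that, for large $n$, we have $d(f^k(c))\ge2\eps$ for
$c\in\crit$ and $1\le k\le k_0$. Let
$\delta_0:=\Gamma_0\eps^\ell/(4\ell A)\le\eps$. The second assertion
follows from $R_m=|x_m-f^k(c)|$.

For the first, put $j:=m-k$. By \eqref{eq:K1} we have
$|Df^{k-1}|\ge\Gamma_0/4$ at both $f(c)$ and $x_{j+1}$, and by
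concavity the same holds between these points. Integrating
\eqref{eq:lower} between $c$ and $x_j$, we obtain
\[
\frac{d(x_j)^\ell}{\ell A}\le|x_{j+1}-f(c)|\le\frac{4R_m}{\Gamma_0}
<\frac{\eps^\ell}{\ell A}.\qedhere
\]
\end{proof}

\section{Continuous variation of the densities}\label{sec:density}

In this section we assume \eqref{eq:N} and show that the invariant
densities lie in a compact subset of $L^1$. Choose $k_0$ with
$2r\sum_{k>k_0}\gamma_k\le\frac12$, take $\eps,\delta_0$ from
Lemma~\ref{lem:near}, and let $n$ be large. All preimages below are
taken in $\Omega$.

Given $y\in X$, we sort the points $x\in f^{-m}(y)$ by the type of
$(x,m)$. At most two have boundary type. Among those of type $(c,k)$,
the point $x_{m-k}$ takes at most two values, one on each side of $c$.

\begin{lemma}\label{lem:sum}
There is $K$ such that, for all $m\ge0$,
\[
S_m:=\sup\Big\{\sum_{f^m(x)=y}w_m(x):y\in X,\ d(y)<\eps\Big\}\le K.
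\]
\end{lemma}

\begin{proof}
Distinct preimages lie in distinct cylinders. So by \eqref{eq:K3} and
Lemma~\ref{lem:step}(a),(b), the terms which have $R_m\ge\delta_0$ or
are of boundary type add up to at most
$K':=A^{1/\ell}(2/\delta_0+8L/\Gamma_0)$. By Lemma~\ref{lem:near},
every other term has a type $(c,k)$ with $k>k_0$ and
$d(x_{m-k})<\eps$. Lemma~\ref{lem:step}(c) now gives
\[
S_m\le K'+2r\sum_{k_0<k\le m}\gamma_kS_{m-k},
\]
and $S_m\le2K'$ follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The image under $f^m$ of Lebesgue measure on $\Omega$ has density
$\rho_m(y)=\sum_{f^m(x)=y}|Df^m(x)|^{-1}$, which we extend by zero to
$\R$. For $0<\delta\le\delta_0$ write $\rho_m=\rho_m'+\rho_m''$, where
$\rho_m'$ collects the terms with $R_m\ge\delta$.

A cylinder $Z$ with inverse branch $g$ contributes to $\rho_m'$ the
restriction of $|Dg|$ to an interval. There $|Dg|\le2|Z|/\delta$ by
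\eqref{eq:K3}, and by concavity $|Dg|$ has at most two intervals of
monotonicity. Hence $\rho_m'$ has total variation at most $8/\delta$.

By Lemmas~\ref{lem:step}(c), \ref{lem:near} and~\ref{lem:sum}, the
terms of type $(c,k)$ contribute to $\rho_m''(y)$ at most
\[
8K\,\Gamma_{k-1}^{-1/\ell}\,|y-f^k(c)|^{1/\ell-1},
\]
and they occur only if $|y-f^k(c)|<\delta$. The terms of boundary type
contribute at most $8L/\Gamma_0$, and occur only within $\delta$ of
$f^m(\partial\Omega)$. Integrating, and summing over $c$ and $k$, we
get $\|\rho_m''\|_1\le K'\delta^{1/\ell}$. Therefore
\begin{equation}\label{eq:modulus}
\int_\R|\rho_m(y+b)-\rho_m(y)|\,dy\le\frac{8|b|}\delta
+2K'\delta^{1/\ell}\qquad(b\in\R,\ 0<\delta\le\delta_0).
\end{equation}

The length of $\Omega$ is bounded below independently of $n$, because
$\Omega$ contains a critical point and its image. By
\eqref{eq:modulus} and the Kolmogorov--Riesz criterion, the
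probability densities $\rho_m/|\Omega|$, for all $m$ and all large
$n$, lie in one compact convex set $\mathcal K\subset L^1(I)$. For
fixed $n$, any limit point of their Ces\`aro averages is an invariant
density. So by (E2) the density of $\mu_{f_n,1}$ lies in $\mathcal K$.
Any $L^1$ limit point of these densities as $n\to\infty$ is
$f_0$-invariant, since $f_n\to f_0$ uniformly. By (E2) again, it is
the density of $\mu_{f_0,1}$.
\end{proof}

This also proves Theorem~\ref{thm:main} for $t=1$. In that case
Proposition~\ref{prop:pressure} is trivial, since all the pressures
vanish by (E1) and (E2).

\section{Choice of bound periods}\label{sec:bound}

In Sections~\ref{sec:bound}--\ref{sec:cont} we fix $t\ne1$ as in
Theorem~\ref{thm:main} and write $\mu_n:=\mu_{f_n,t}$ and
$P_n:=P(\phi_{f_n,t})$. If $t<1$, put $\chi:=0$. If $t>1$, choose
$\chi\in(0,\alpha/\ell)$ with $(t-1)\log(r+1)<t\chi$. By (E2) we have
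$P_0\ge(1-t)h_{\mu_{f_0,1}}$, so in both cases
\begin{equation}\label{eq:gap}
P_0>-t\chi.
\end{equation}
The \emph{bound period} of $x\in X$ is
\[
p(x):=\inf\{m\ge1:|Df^m(x)|\ge e^{\chi m}\}\le\infty.
\]

\begin{lemma}\label{lem:bound}
There is $n_0$ with the following property. For every $\delta>0$ there
is $\eta>0$ such that, if $n\ge n_0$, $x\in X$ and $d(x)<\eta$, then
\[
s_m(x)<\delta\qquad\text{for }0\le m<p(x).
\]
If moreover $\chi>0$ and $p(x)=\infty$, then $s_m(x)\to0$.
\end{lemma}

\begin{proof}
We take $\eta\le\delta/4$, which settles $m=0$. By \eqref{eq:K2},
\begin{equation}\label{eq:early}
R_m<4\eta e^{\chi m}\qquad(1\le m<p(x)).
\end{equation}
This proves the lemma when $\chi=0$.

Suppose that $\chi>0$, so that \eqref{eq:CE} and \eqref{eq:N} hold.
Fix $\chi'\in(\chi,\alpha/\ell)$, and $k_0$ such that
$\gamma_k\le e^{-\chi'k}$ for $k>k_0$. Take $\eps$, $\delta_0$ and
$n_0$ from Lemma~\ref{lem:near}. We may assume that
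$4L\delta\le\delta_0$. We argue by induction on $m$. Let
$1\le m<p(x)$, and suppose that $s_j<\delta$ for all $j<m$. By
\eqref{eq:K2}, $R_j\le4Ls_{j-1}<\delta_0$ for $1\le j\le m$.

With $K:=4LA^{1/\ell}/\Gamma_0$, we claim that
\[
w_j\le Ke^{-\chi'j}\qquad\text{whenever }0\le j<m\text{ and }
d(x_j)<\eps.
\]
For boundary type this follows from Lemma~\ref{lem:step}(a),(b). For
type $(c,k)$, Lemma~\ref{lem:near} gives $k>k_0$ and
$d(x_{j-k})<\eps$. Then $w_j\le e^{-\chi'k}w_{j-k}$, and the claim
follows by induction on $j$.

If $(x,m)$ has type $(c,k)$, then $d(x_{m-k})<\eps$, and we insert the
claim in the first inequality of Lemma~\ref{lem:step}(c). If it has
boundary type, we use Lemma~\ref{lem:step}(b) and $R_m\le1$. In both
cases
\begin{equation}\label{eq:late}
R_m^{1-1/\ell}\le K'e^{-\chi'm}|Df^m(x)|\le K'e^{-(\chi'-\chi)m}.
\end{equation}
So $R_m<\delta$ if $m$ exceeds some $m_0$ depending only on $\delta$.
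For $m\le m_0$ the same follows from \eqref{eq:early}, provided that
$4\eta e^{\chi m_0}\le\delta$. This completes the induction. The last
assertion follows from \eqref{eq:late}.
\end{proof}

\section{Entropy and pressure}\label{sec:entropy}

For each $N\ge1$ there is $\delta_N>0$ such that, for all $n\ge0$,
every interval of length $2\delta_N$ meets at most two $N$-cylinders
of $f_n$. Indeed, an $f_0$-orbit meets $\crit(f_0)$ at most once. So
every point has a neighbourhood in which $f_n^N$ has at most one
turning point for all large $n$. Now use the compactness of $I$, and
decrease $\delta_N$ to deal with the finitely many remaining $n$.

Let $\mu=\mu_n$ for some $n\ge0$. This measure is ergodic with
positive entropy, so it has no atoms and $\mu(X)=1$. Let $\hat\mu$ be
its natural extension to the space of full orbits
$\hat x=(x_i)_{i\in\Z}$ in $X$, with shift $\hat f$ and projection
$\pi(\hat x)=x_0$. Put
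\[
W(\hat x):=\bigcap_{m\ge0}f^m(Z_m(x_{-m})),\qquad
s(\hat x):=\dist\big(x_0,\partial W(\hat x)\cup\crit\big).
\]
Then $W(\hat x)$ is a possibly degenerate interval containing $x_0$,
and
\begin{equation}\label{eq:s}
s(\hat x)\le s_m(x_{-m})\qquad\text{for all }m\ge0.
\end{equation}
For a finite measure $\nu$, let
\[
H(\nu,\Q_N):=-\sum_{Z\in\Q_N}\nu(Z)\log\frac{\nu(Z)}{\nu(I)},
\]
with value $0$ if $\nu=0$. The next lemma says that little entropy is
produced where $s$ is small.

\begin{lemma}\label{lem:entropy}
Let $G$ be a measurable set containing $\{s\ge\delta_N\}$, and let
$\nu:=\pi_*(\hat\mu|_G)$. Then
\[
Nh_\mu\le\log(4r+8)+H(\nu,\Q_N).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the $\sigma$-algebra which records the
$1$-cylinders containing $x_{-1},x_{-2},\dots$. By exactness $\Q_1$ is
a generator, so $Nh_\mu=H_{\hat\mu}(\pi^{-1}\Q_N\mid\mathcal A)$.
Conditioning also on $\{G,G^c\}$ lowers this by at most $\log2$. The
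contribution of $G$ is then at most $H(\nu,\Q_N)$. On $G^c$, the point
$x_0$ is within $\delta_N$ of $\partial W\cup\crit$. This set has at
most $r+2$ points and is determined by $\mathcal A$. So at most $2r+4$
cylinders can contain $x_0$, and the contribution of $G^c$ is at most
$\log(2r+4)$.
\end{proof}

\begin{corollary}\label{cor:large}
There are $\delta,\theta>0$, depending on $\mu$, such that
$\mu\{s_m\ge\delta\}\ge\theta$ for every $m$, and
$\limsup_ms_m\ge\delta$ holds $\mu$-almost everywhere.
\end{corollary}

\begin{proof}
Take $N$ with $Nh_\mu>\log(4r+8)$, and $\delta:=\delta_N$. By
Lemma~\ref{lem:entropy}, $\theta:=\hat\mu\{s\ge\delta\}>0$. Now use
\eqref{eq:s} and the ergodicity of $\hat\mu$.
\end{proof}

\begin{lemma}\label{lem:lsc}
We have $\liminf_nP_n\ge P_0$.
\end{lemma}

\begin{proof}
Let $f=f_0$, $h=h_{\mu_0}$ and $\lambda=\lambda(\mu_0)$, and take
$\delta$ from Corollary~\ref{cor:large}. By exactness there is $M$
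such that $f^M$ maps every subinterval of $\Omega$ of length $\delta$
onto $\Omega$. Let $\zeta>0$ and let $m$ be large. By the corollary
and the theorems of Birkhoff and Shannon--McMillan--Breiman, at least
$e^{m(h-\zeta)}$ of the $m$-cylinders contain a point $x\in X$ with
$R_m(x)\ge\delta$ and $|Df^m(x)|\le e^{m(\lambda+\zeta)}$.

In each of them, pull back the closed interval of length $\delta$
centred at $x_m$. We obtain disjoint compact intervals $J_i$ in the
interior of $\Omega$, with $f^{m+M}(J_i)=\Omega$. By \eqref{eq:K1},
$|Df^{m+M}|\le4L^Me^{m(\lambda+\zeta)}$ on each $J_i$.

For large $n$, the map $f_n^{m+M}$ still takes each $J_i$ over all of
these intervals, and it satisfies the same bound with $5$ in place of
$4$. Its maximal invariant set in $\bigcup_iJ_i$ factors onto a full
shift, and so carries an invariant measure of entropy at least
$m(h-\zeta)$. Averaging this measure along $f_n$ and using $t>0$, we
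get
\[
(m+M)P_n\ge m(h-\zeta)-tm(\lambda+\zeta)-t\log(5L^M).
\]
Let $n\to\infty$, then $m\to\infty$, and then $\zeta\to0$.
\end{proof}

\section{Continuous variation of equilibrium states}\label{sec:cont}

We now remove the bound periods from $\mu_n$. Let $n\ge n_0$ and let
$\eta>0$ be small. Then $p(x)<\infty$ for $\mu_n$-almost every $x$
with $d(x)<\eta$. For $\chi=0$ this is because $\lambda(\mu_n)>0$, and
for $\chi>0$ it follows from Lemma~\ref{lem:bound} and
Corollary~\ref{cor:large}.

A \emph{block} of a full orbit $\hat x$ is an integer interval
$[i,i+p(x_i))$ with $d(x_i)<\eta$. Let $G$ be the set of $\hat x$ for
which $0$ lies in no block, and define
\[
\nu_{n,\eta}:=\pi_*(\hat\mu_n|_G).
\]
Clearly $\nu_{n,\eta}\le\mu_n$, and $\nu_{n,\eta}$ is supported in
$\{d\ge\eta\}$.

\begin{lemma}\label{lem:free}
Given $N\ge1$, the following hold for all small $\eta$, all $n\ge n_0$
and all continuous $\psi:I\to\R$:
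\begin{align}
Nh_{\mu_n}&\le\log(4r+8)+H(\nu_{n,\eta},\Q_N(f_n)),\label{eq:F1}\\
\lambda(\mu_n)&\ge\int\log|Df_n|\,d\nu_{n,\eta}
+\chi\,\big(1-\nu_{n,\eta}(I)\big),\label{eq:F2}\\
\Big|\int(\psi\circ f_n-\psi)\,d\nu_{n,\eta}\Big|
&\le2\|\psi\|_\infty\,\mu_n\{d<\eta\}.\label{eq:F3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bound} and \eqref{eq:s}, for small $\eta$ we have
$s<\delta_N$ outside $G$. So \eqref{eq:F1} follows from
Lemma~\ref{lem:entropy}.

If $0<j<p(x)<\infty$, the chain rule gives $p(x_j)\le p(x)-j$. Hence
any two blocks are nested or disjoint. Let $B_M$ be the set of
$\hat x$ for which $0$ lies in a block of length at most $M$. The
times at which an orbit visits $B_M$ form a disjoint union of blocks,
and on each block the sum of $\log|Df_n|-\chi$ is non-negative. By
Birkhoff's theorem,
\[
\int_{B_M}\big(\log|Df_n(x_0)|-\chi\big)\,d\hat\mu_n\ge0.
\]
The sets $B_M$ increase to $G^c$ up to a null set, which gives
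\eqref{eq:F2}.

Finally, if $\hat x\in\hat f(G)\sm G$, then a block starts at time
$0$, so $d(x_0)<\eta$. The set $G\sm\hat f(G)$ has the same measure as
$\hat f(G)\sm G$, and \eqref{eq:F3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Proposition~\ref{prop:pressure} for $t\ne1$]
Take any subsequence along which $\mu_n\to\mu$, $h_{\mu_n}\to h_*$ and
$\lambda(\mu_n)\to\lambda_*$. By compactness it suffices to show that
$\mu=\mu_0$ and $h_*-t\lambda_*=P_0$.

The measure $\mu$ is $f_0$-invariant. So $\log|Df_0|\in L^1(\mu)$ by
(E1), and $\mu$ gives no mass to $\crit(f_0)$ or its preimages. By a
diagonal argument we may assume, for $\eta$ in a sequence tending to
$0$, that
\[
\nu_{n,\eta}\xrightarrow[n\to\infty]{}\nu_\eta
\qquad\text{and}\qquad\nu_\eta\xrightarrow[\eta\to0]{}\nu.
\]
Then $\nu_\eta\le\mu$ and $\nu\le\mu$. We let first $n\to\infty$ and
then $\eta\to0$ in Lemma~\ref{lem:free}.

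Since $\mu(\crit(f_0))=0$, \eqref{eq:F3} shows that $\nu$ is
$f_0$-invariant. Write $\nu=a\bar\nu$, where $a\in[0,1]$ and $\bar\nu$
is an invariant probability measure, chosen arbitrarily if $a=0$.

Every point which is not a turning point of $f_0^N$ has a
neighbourhood on which the itinerary of length $N$ is the same for
$f_0$ and for all $f_n$ with $n$ large. The turning points are
$\mu$-null, so \eqref{eq:F1} gives
$Nh_*\le\log(4r+8)+H(\nu,\Q_N(f_0))$. Dividing by $N$ and letting
$N\to\infty$, we get
\[
h_*\le a\,h_{\bar\nu}.
\]

The integral in \eqref{eq:F2} tends to $\int\log|Df_0|\,d\nu_\eta$ as
$n\to\infty$, because the supports stay away from $\crit(f_0)$. This
in turn tends to $\int\log|Df_0|\,d\nu$, because $\nu_\eta\le\mu$ and
$\log|Df_0|\in L^1(\mu)$. Hence
\[
\lambda_*\ge a\,\lambda(\bar\nu)+(1-a)\chi.
\]

Together with Lemma~\ref{lem:lsc}, these bounds give
\[
P_0\le h_*-t\lambda_*
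\le a\big(h_{\bar\nu}-t\lambda(\bar\nu)\big)-(1-a)t\chi
\le aP_0-(1-a)t\chi.
\]
By \eqref{eq:gap} this forces $a=1$, with equality throughout. Thus
$h_*-t\lambda_*=P_0$, and $\mu=\bar\nu$ is an equilibrium state for
$\phi_{f_0,t}$. By uniqueness, $\mu=\mu_0$.
\end{proof}

\begin{remark}
Only $C^1$ convergence of the maps was used. Apart from (E2) and (E3),
the growth conditions entered for $t=1$ only through
$\sum_k\Gamma_k^{-1/\ell}<\infty$, and for $t<1$ not at all.
\end{remark}

\section{The need for uniform non-flatness}\label{sec:example}

To prove Proposition~\ref{prop:example}, we flatten a quartic critical
point at a very small scale without changing the critical orbit. The
acip is then pushed away from the critical point. We begin with a
local model.

\begin{lemma}\label{lem:model}
There are $\theta>0$ and even $C^2$ functions $\psi_\sigma$,
$0<\sigma<\theta$, with the following properties. Each has negative
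Schwarzian derivative and a single critical point at $0$, of order
$4$. Each equals $x^4$ for $x=0$ and for $|x|\ge1$. The family is
bounded in $C^2([-1,1])$, and $\psi_\sigma(\theta)\to0$ as
$\sigma\to0$.
\end{lemma}

\begin{proof}
Let $u_0(x):=(4x^3)^{-1/2}$. Fix a non-zero smooth function $b\ge0$,
supported in $(\frac12,1)$, so small that $u_0-b$ is positive and
strictly convex. Choose $\theta<\frac14$ with
\[
(2\theta)^4<\int_0^1\big((u_0-b)^{-2}-u_0^{-2}\big).
\]
The function $v(x):=\max\{2\theta-x,0\}^2/(x-\theta)$ is $C^1$, convex
and non-increasing on $(\theta,\infty)$. Let $v_\sigma$ equal $v$ on
$[\theta+\sigma,\infty)$, and continue it to the left by its tangent
line. Put
\[
u:=u_0+v_\sigma-\tau b,\qquad\psi_\sigma(x):=\int_0^{|x|}u^{-2}.
\]
We have $\psi_\sigma(1)<1$ for $\tau=0$ and $\psi_\sigma(1)>1$ for
$\tau=1$, so we can choose $\tau\in(0,1)$ with $\psi_\sigma(1)=1$.

The function $u$ is strictly convex. For small $x>0$ we have
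$\psi_\sigma'(x)=4x^3(1+2x^{3/2}v_\sigma(x))^{-2}$, so near $0$ the
function $\psi_\sigma$ is the fourth power of a $C^2$ diffeomorphism.
Also $\psi_\sigma(\theta)\le\theta\,v(\theta+\sigma)^{-2}\to0$. On
$(0,2\theta]$ we have $u\ge u_0\ge\frac12$, $|u_0'|/u_0^3=6x^2$ and
$|v_\sigma'|\le(v_\sigma+2\theta)^2/\theta^2\le u^2/\theta^2$. So
$\psi_\sigma''=-2u'/u^3$ is bounded there independently of $\sigma$,
as it clearly is on $[2\theta,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We use standard kneading theory \cite{MS}. Let $f_0(x)=1-ax^4$ on
$[1-a,1]$, which now plays the role of $I$. Choose $a$ so that the
kneading sequence is $\mathsf{RLLLR}$ followed by a Sturmian sequence
not containing $\mathsf{LL}$. Then $f_0$ is non-renormalisable and
mixing, and its critical orbit is infinite. The closure $\Lambda$ of
the orbit of the critical value has zero topological entropy and does
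not contain $0$. By \cite{Mi}, the points whose orbits avoid a given
neighbourhood of $0$ form a uniformly expanding set of zero Lebesgue
measure. In particular $f_0$ lies in some $\F=\F_e(1,4,C,\alpha)$.

Let $U$ be the component of $I\sm\Lambda$ containing $0$, and fix
$V=(-q,q)$ with $(-2q,2q)\subset U$. For $0<\kappa<q$ define
\[
f(x)=f_{\kappa,\sigma}(x):=1-a\kappa^4\psi_\sigma(x/\kappa).
\]
Then $\|f-f_0\|_{C^2}=O(\kappa^2)$, uniformly in $\sigma$. The map $f$
has negative Schwarzian derivative, and it has the same critical orbit
as $f_0$, with the same derivatives along it. The common kneading
sequence is aperiodic, so the two maps are conjugate \cite{MS}. Hence
$f\in\F$.

The image of a cylinder has its endpoints in $\Lambda$, so it either
contains $U$ or misses it. By concavity, the derivative of each
inverse branch varies by a factor of at most $9$ on $V$. The same then
holds for each $\rho_m$. By Section~\ref{sec:density}, applied to the
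single map $f$, it also holds for the invariant density. So, with
$V':=[-\theta\kappa,\theta\kappa]$,
\[
\mu_{f,1}(V)\le\frac{9q}{\theta\kappa}\,\mu_{f,1}(V').
\]
Fix $\kappa$ and let $\sigma\to0$. Then $f(V')$ shrinks to the
critical value while $\|Df\|_\infty$ stays bounded. So the shortest
return time to $V'$ tends to infinity, and $\mu_{f,1}(V')\to0$. We can
therefore choose $f_n=f_{\kappa_n,\sigma_n}\to f_0$ with
$\mu_{f_n,1}(V)\to0$. But $\mu_{f_0,t}(V)>0$ for $t$ near $1$, since
the measures of \cite{BT} have full support. As $V$ is open, the first
assertion follows.

Now let $t>1$, and let $\mu_n$ be any equilibrium state of
$\phi_{f_n,t}$. It suffices to show that $\mu_n(V)\to0$. A limit point
$\mu$ of the acips is $f_0$-invariant with $\mu(V)=0$, so it is
singular. By \eqref{eq:K3} the densities of the acips are at most
$2/\dist(\cdot,\Lambda)$, so $\mu$ is absolutely continuous off
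$\Lambda$. Hence $\mu(\Lambda)=1$ and $h_\mu=0$. Passing to the limit
in $Nh_{\mu_{f_n,1}}\le H(\mu_{f_n,1},\Q_N(f_n))$, as in
Section~\ref{sec:cont}, shows that $h_{\mu_{f_n,1}}\to0$. By (E1) and
(E2),
\[
(t-1)\lambda(\mu_n)\le-P(\phi_{f_n,t})\le(t-1)h_{\mu_{f_n,1}}\to0.
\]
Finally, suppose that $x$ and $f_n^m(x)$ lie in $V$, with $m\ge1$ and
$x$ not a preimage of $0$. The corresponding inverse branch maps $U$
into one component of $U\sm\{0\}$. Since the Schwarzian derivative is
negative, $f_n^m$ therefore expands the Poincar\'e metric of $U$ at
$x$ by a factor of at least $e^{\xi}$, where $\xi>0$ depends only on
$U$ and $V$. By Birkhoff's theorem and (E1),
$\xi\mu_n(V)\le\lambda(\mu_n)\to0$.
\end{proof}

\end{document}
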